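# Exact coancestry correction for comparisons of mixed DNA profiles, using encodings of minimal size

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Two uncertain DNA profiles can be compared by encoding each as a genotype probability matrix and combining the matrices into a likelihood ratio (LR). This is exact for single-source samples, but not for mixtures whose donors share coancestry. We derive a formula that is exact for any numbers of donors, any relationship and any coancestry coefficient $\theta<1$. Each sample is still encoded separately, and for fixed numbers of donors the cost is linear in the lengths of the two deconvolutions. We prove that the encoding is optimal. We find the least number of real values from which any continuous encoding can give the exact LRs, and the best order of accuracy in $\theta$ at every smaller size. For mixtures of $m$ and $n$ donors at a locus with $k$ alleles, of the order of $k^{2\min(m,n)}$ bits can be needed merely to distinguish an LR near zero from one near its maximum. The formula extends to any number of samples, but the LR is then NP-hard even to approximate.

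## 1 Introduction

An investigator may wish to know whether two crime scene samples have a donor in common, or have donors who are related, when neither electropherogram (epg) can be resolved into genotypes. Ryan, Williams and Balding [1] summarise each epg by a genotype probability matrix (GPM), the posterior distribution of the genotype of one donor of interest. With independent founder alleles, the LR is an inner product of two such matrices. A match LR of this kind appears earlier in [2]. Slooten [3] developed the comparison of two mixtures through their separate deconvolutions, and its performance was studied in [4]. Separate encoding is what makes these methods suitable for databases.

Forensic LRs usually allow for coancestry through the Balding–Nichols model [5]. The most general result of [1], its equation (6), does so under the assumption that the epgs are independent given the genotypes of the two donors of interest. For mixtures this assumption fails, because the alleles of the other donors also carry information about the subpopulation.

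A correct LR can always be obtained by treating all the donors jointly. The correction for a mixture goes back to [6] and has been incorporated in Bayesian networks [7, 8]. General frameworks for several samples and related donors are given in [8, 9]. A joint calculation, however, has to be repeated for each pair of samples. In recent work on single-cell profiles, Cowell [10, 11] keeps the computation manageable by applying the correction within clusters of cells but not across them.

We show that exactness and separate encoding can be combined (Theorem 1), and we determine how large the encoding must be (Theorems 2 and 3). Theorem 4 treats more than two samples. The LR itself is the standard one for the model. To our knowledge, the separated formula for it and the accompanying lower bounds are new. The algebra behind Theorem 1 is the classical Chu–Vandermonde identity, and closely related kernels, built from Pólya urns with draws in common, were studied by Griffiths and Spanò [12].

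## 2 Encoding a mixed profile as allele probability tables

Consider a locus with $k\ge2$ alleles, having population probabilities $b_1,\dots,b_k>0$. For $0<\theta<1$ put $\alpha=(1-\theta)/\theta$. We write $(a)_j=a(a+1)\cdots(a+j-1)$ and $[a]_j=a(a-1)\cdots(a-j+1)$. Under the Balding–Nichols model, $j$ distinct founder genes carry the sequence of alleles $z$ with probability

$$B(z)=\frac{\prod_i(\alpha b_i)_{c_i(z)}}{(\alpha)_j},$$

where $c_i(z)$ counts the occurrences of allele $i$. The case $\theta=0$ is the limit $\alpha\to\infty$.

Suppose that sample 1 has $m$ unrelated donors, with the donor of interest listed first. Analysis of its epg $E^1$ alone, under the prior $B$, gives a posterior distribution $P$ for the $2m$ alleles. Likewise sample 2 has $n$ donors, epg $E^2$ and posterior $Q$. The posteriors may come from a statistical model or from an expert.

We define the **table** $P_{d,r}(x,y)$ as the probability under $P$ of the following event: the first $d$ positions carry the sequence $x$, and $r$ further positions, drawn at random without replacement from all those remaining, carry the sequence $y$. We call $r$ the **order** of the table. The GPM is $P_{2,0}$, and its vector of row sums is $P_{1,0}$. Tables of positive order also involve the other donors.

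Two tables of the same shape are compared by

$$\langle f,g\rangle=\sum_{x,y}\frac{f(x,y)\,g(x,y)}{B(x,y)}.$$

For two GPMs and $\theta=0$, this is the LR of Theorem 1 in [1].

## 3 Calculating single-locus LRs with coancestry

We state the result for a general pattern of descent. Suppose that $d$ founder genes affect both samples, $M$ others affect only sample 1, and $N$ others affect only sample 2. The epgs are assumed independent given all these genes. Let $P$ and $Q$ be the separate posteriors for the genes affecting each sample, with the common genes listed first. With $\beta=\alpha+d$, define

$$w_{d,r}=\frac{(\beta)_M\,(\beta)_N}{(\beta)_{M+N}}\cdot\frac{[M]_r\,[N]_r}{r!\,(\beta)_r},\qquad 0\le r\le\min(M,N). \tag{1}$$

**Theorem 1**

*The weights (1) are positive and sum to one, and*

$$\frac{\Pr(E^1,E^2)}{\Pr(E^1)\Pr(E^2)}=\Lambda_d(P,Q):=\sum_{r=0}^{\min(M,N)}w_{d,r}\,\langle P_{d,r},Q_{d,r}\rangle. \tag{2}$$

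The proof is in Appendix A1. In words, coancestry acts as the sharing of a random number $r$ of additional genes, whose distribution does not depend on the data or the allele probabilities.

Now consider the propositions:

$\eta_0$: all $m+n$ donors are unrelated, apart from coancestry.

$\eta_R$: the two donors of interest are non-inbred relatives who share $d$ genes by descent with probability $\kappa_d$, for $d=0,1,2$. The other donors are unrelated.

Taking $M=2m-d$ and $N=2n-d$, we note that $P$, $Q$ and the $\Pr(E^t)$ do not depend on $d$. Hence

$$LR(\eta_R,\eta_0)=\frac{\kappa_0\Lambda_0+\kappa_1\Lambda_1+\kappa_2\Lambda_2}{\Lambda_0}. \tag{3}$$

A common donor corresponds to $\kappa_2=1$. At $\theta=0$ only the terms with $r=0$ remain, and we recover Theorems 1 and 2 of [1].

Suppose that the deconvolutions list $\ell_1$ and $\ell_2$ genotype combinations. Direct summation over both lists has $\ell_1\ell_2$ terms. For fixed $m$ and $n$, each combination contributes to a bounded number of table entries, so with hashing (3) takes $O(\ell_1+\ell_2)$ operations. There is a gain even for $m=n=1$, where the $k^4$ terms in the correction factor of [1] reduce to

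$$\Lambda_0=\frac{\alpha(\alpha+1)+4(\alpha+1)\langle P_{1,0},Q_{1,0}\rangle+2\langle P_{2,0},Q_{2,0}\rangle}{(\alpha+2)(\alpha+3)}.$$

As an example, let $\theta=0.03$ and $b_1=b_2=0.02$. The minor donor to a two-person mixture has genotype 12 with probability 0.002, and genotype 33 otherwise. We compare this donor with a reference profile 12. Then $\Lambda_2=2.577$, and the weights $w_{0,r}$ are $0.79456$, $0.19659$ and $0.00885$. Table 1 gives the results for two possible genotypes of the major donor. The minor donor's GPM is the same in both cases, yet the exact LRs lie on opposite sides of one.

| Major donor | $\langle P_{0,1},Q_{0,1}\rangle$ | $\langle P_{0,2},Q_{0,2}\rangle$ | $\Lambda_0$ | Exact LR | Equation (6) of [1] |
|---|---|---|---|---|---|
| 12 | 12.525 | 216.1 | 5.168 | 0.50 | 2.87 |
| 33 | 0.025 | 0.430 | 0.803 | 3.21 | 2.87 |

Table 1: Common-donor LRs for two mixtures with the same GPM for the donor of interest.

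## 4 Other relationships, mutation and multiple loci

Any pedigree determines a distribution over patterns $\pi$ that specify which founder gene each donor allele copies [8]. Theorem 1 applies to each pattern, so

$$\Pr(E^1,E^2\mid\eta)=\sum_\pi\Pr(\pi\mid\eta)\,\Pr(E^1\mid\pi)\,\Pr(E^2\mid\pi)\,\Lambda(\pi),$$

where $\Lambda(\pi)$ is (2) evaluated for that pattern. This covers several common donors, inbreeding and related donors within a mixture. For each pattern the two epgs are again processed separately.

Mutation in a meiosis that leads to only one sample is averaged into that sample's likelihood. For a meiosis that leads to both, we first condition on a random map specifying what each parental allele would become. The independence required by Theorem 1 then holds.

Under linkage equilibrium, loci are independent given their patterns and any parameters they share, such as mixture proportions. The single-locus probabilities are multiplied and then averaged over these quantities.

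## 5 The size of an encoding

We return to the setting of (3), and ask whether some other encoding could be smaller. Write $\mu=\min(m,n)$.

### 5.1 Real-valued encodings

An **encoding of size $D$** is any continuous map from posteriors $P$ to $\mathbb R^D$. A **decoder** is any rule that estimates the LRs (3) from the encoded value and the whole of $Q$. Both may depend on $\theta$, the $b_i$, $m$ and $n$. The error of the pair is the supremum of the absolute error over all $P$, $Q$ and $\kappa$. Let $e(D,\theta)$ be the infimum of this error over encodings of size $D$ and their decoders.

Put $h_j=\binom{k+j-2}{j}$, $s^*=\min(2m-2,2n)$ and $D_{-1}=0$. For $0\le s\le s^*$ define

$$D_s=\sum_{i=0}^{2}\ \sum_{j=0}^{\min(s,\,2n-i)}h_ih_j\;-\;1\;-\;\mathbf 1_{\{n=1,\ s\ge1\}}\binom{k-1}{2}. \tag{4}$$

**Theorem 2**

*Fix $k$, the $b_i$, $m$, $n$ and $\theta_0<1$. There are constants $c,C>0$ such that, for every $0<\theta\le\theta_0$:*

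*(a) $e(D,\theta)=0$ if and only if $D\ge D_{s^*}$;*

*(b) if $0\le s\le s^*$ and $D_{s-1}\le D<D_s$, then $c\,\theta^s\le e(D,\theta)\le C\,\theta^s$.*

*The upper bounds are attained by storing the tables up to a given order.*

See Appendix A2 for the proof. Three cases deserve comment.

- The size of a GPM is $D_0=k(k+1)/2-1$. When sample 1 is a mixture, the best error at this size has order $\theta$. Thus no formula using only its GPM can capture even the first-order effect of coancestry for all $P$ and $Q$.
- For comparison with single-source profiles of any quality, $(k-1)(3k+4)/2$ numbers are necessary and sufficient for every $m\ge2$.
- If $m\le n$, the minimal size is $\binom{k+1}{2}\binom{k+2m-3}{2m-2}-1$. This is the size of the joint distribution of the genotype of interest and the pooled alleles of the other donors.

| | $m=1$ | $m=2$ | $m=3$ | $m=4$ |
|---|---|---|---|---|
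| $n=1$ | 54 | 153 | 153 | 153 |
| $n=2$ | 54 | 3,024 | 5,169 | 5,169 |
| $n=3$ | 54 | 3,024 | 39,324 | 55,197 |
| Full joint genotype distribution | 54 | 3,024 | 166,374 | 9,150,624 |

Table 2: The minimal size $D_{s^*}$ of an exact encoding when $k=10$.

### 5.2 Encodings of finite precision

It might be hoped that a much smaller encoding would suffice for rough screening, particularly if continuity is not required. The next result rules this out. Let

$$U=\tfrac12(\alpha+2m+2n-2)(\alpha+2m+2n-1).$$

**Theorem 3**

*Fix $0<\theta<1$, $m$ and $n$, and let the $k$ alleles be equally frequent. The common-donor LR lies in $[0,U]$. For any fixed $0<\varepsilon<U/2$, as $k\to\infty$:*

*(a) there is an encoding of $P$ in $O(k^{2\mu})$ bits that gives this LR to within $\varepsilon$ for every $Q$;*

*(b) every encoding that allows $LR<\varepsilon$ to be distinguished from $LR>U-\varepsilon$ requires $\Omega(k^{2\mu})$ bits, even if the genotypes in sample 2 are known with certainty.*

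The proof is in Appendix A3. Part (b) applies in particular to approximation within any fixed factor. For $\theta=0.03$ and $m=n=2$ we have $U\approx754$, and the storage needed grows as $k^4$, whereas a GPM has about $k^2/2$ entries.

## 6 More than two samples

Let there be $K$ samples, independent given the founder genes. Sample $t$ depends on a set $I_t$ of these genes and has separate posterior $P^t$. For $t\ge2$ put $O_t=I_1\cup\dots\cup I_{t-1}$ and $C_t=I_t\cap O_t$. Independently for each such $t$:

1. Draw $r$ from (1), with $d=|C_t|$, $M=|O_t\setminus C_t|$ and $N=|I_t\setminus C_t|$.
2. Choose uniformly $r$ disjoint pairs, each joining a gene of $O_t\setminus C_t$ to a gene of $I_t\setminus C_t$.
3. Let $J_t$ consist of $C_t$ and the $r$ genes just chosen from $I_t\setminus C_t$.

**Theorem 4**

*(a) With the expectation taken over these choices, and the sum over allele assignments $z$ that agree within every chosen pair,*

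$$\frac{\Pr(E^1,\dots,E^K)}{\prod_t\Pr(E^t)}=\mathbb E\sum_z\frac{\prod_{t=1}^KP^t(z_{I_t})}{\prod_{t=2}^KB(z_{J_t})}. \tag{5}$$

*(b) Fix a rational $0<\theta<1$. Suppose we are given the genotype likelihoods of $K$ single-source samples, at a locus with $k\le K$ equally frequent alleles. For some $c>0$, it is NP-hard to approximate within a factor $K^{cK}$ the LR for one common donor against $K$ unrelated donors. The LR computed with $\theta=0$ is always within a factor $K^{O(K)}$ of the correct value.*

See Appendix A4 for the proof. Unless P = NP, therefore, no polynomial-time method improves in the worst case on ignoring coancestry, except in the constant in the exponent. The hardness of exactly integrating polynomials over a simplex is known [13]. Our reduction uses the preference of a Dirichlet prior with small parameters for few distinct types, as in the hardness results of Sontag and Roy for topic models [14].

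## 7 Conclusion

Allowing exactly for coancestry does not require two mixtures to be analysed together. It is enough to supplement each GPM with a few further marginal distributions, which are compared by the same inner product. For single-source queries the extra storage is less than twice that of the GPM. For comparisons between mixtures it is larger, and Theorems 2 and 3 show that this cannot be avoided.

Our lower bounds are worst-case results over all posteriors, which is the relevant class for a database that accepts arbitrary models or expert assessments. A particular peak-height model may admit a shorter description, such as the epg itself together with the fitted parameters. We have not measured the size of the correction in casework, or the accuracy there of truncating (2) at low order.

# A1 Theorem 1

For a sequence $u$ of length $M$, let $H_r(y\mid u)$ be the probability that $r$ ordered draws without replacement from $u$ give $y$. Thus $H_r(y\mid u)=\prod_i[c_i(u)]_{c_i(y)}/[M]_r$. We claim that, for $x,u,v$ of lengths $d,M,N$,

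$$\frac{B(x,u,v)}{B(x,u)\,B(x,v)}=\sum_rw_{d,r}\sum_y\frac{H_r(y\mid u)\,H_r(y\mid v)}{B(x,y)}. \tag{A1-1}$$

The Chu–Vandermonde identity states that, for $a>0$ and integers $p,q\ge0$,

$$\frac{(a)_{p+q}}{(a)_p(a)_q}=\sum_{j\ge0}\frac{[p]_j[q]_j}{j!\,(a)_j}. \tag{A1-2}$$

Taking $a=\beta$, $p=M$ and $q=N$ shows that the weights sum to one.

Put $a_i=\alpha b_i+c_i(x)$, so that $\sum_ia_i=\beta$. For any $y$ of length $r$,

$$B(x,y)=B(x)\prod_i(a_i)_{c_i(y)}\big/(\beta)_r. \tag{A1-3}$$

Apply (A1-3) to the three factors on the left of (A1-1), and then (A1-2) to each allele. The left side becomes

$$\frac{(\beta)_M(\beta)_N}{(\beta)_{M+N}\,B(x)}\sum_{j_1,\dots,j_k}\ \prod_i\frac{[c_i(u)]_{j_i}[c_i(v)]_{j_i}}{j_i!\,(a_i)_{j_i}}.$$

On the right, there are $r!/\prod_ij_i!$ sequences $y$ with counts $j_1,\dots,j_k$ summing to $r$. Each contributes

$$w_{d,r}\,\frac{(\beta)_r}{[M]_r[N]_r\,B(x)}\prod_i\frac{[c_i(u)]_{j_i}[c_i(v)]_{j_i}}{(a_i)_{j_i}}.$$

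Substituting (1) shows that the two sides agree.

By Bayes' theorem, $\Pr(E^1\mid x,u)=\Pr(E^1)P(x,u)/B(x,u)$, and similarly for $E^2$. Conditional independence gives

$$\frac{\Pr(E^1,E^2)}{\Pr(E^1)\Pr(E^2)}=\sum_{x,u,v}P(x,u)\,Q(x,v)\,\frac{B(x,u,v)}{B(x,u)B(x,v)}.$$

Inserting (A1-1), and using $\sum_uP(x,u)H_r(y\mid u)=P_{d,r}(x,y)$, establishes (2). ∎

# A2 Theorem 2

Let $\mathcal P_m$ be the set of distributions for $2m$ alleles that are unchanged when the two alleles of any donor are exchanged. Each $P\in\mathcal P_m$ is a posterior, for the likelihood proportional to $P/B$. Let $V_m$ be the linear span of $\mathcal P_m$. Tables extend linearly to $V_m$, and $\Lambda_d$ extends bilinearly to $V_m\times V_n$.

The tables used in (3) have $d\le2$ and $d+r\le2\mu$. When $n=1$, both $Q_{1,1}$ and $B$ are symmetric matrices. In that case we let $P_{1,1}$ denote its symmetric part, which leaves $\Lambda_1$ unchanged.

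All implied constants in this appendix are uniform in $\theta\le\theta_0$, $P$ and $Q$. The entries of $B$ and the ratios $w_{d,r}/\theta^r$ extend to positive continuous functions on $[0,\theta_0]$, so they are bounded above and away from zero. In particular $\Lambda_d=O(1)$ and $\Lambda_0\ge w_{0,0}\ge c$ on $\mathcal P_m\times\mathcal P_n$.

## A2.1 Counting the tables

We show that the tables of order at most $s\le s^*$ span a space of $D_s+1$ linear functionals on $V_m$. One of these is the total mass $P_{0,0}$.

Let $P^*_{i,j}$ be the joint distribution of $i$ alleles of the donor of interest and $j$ alleles drawn without replacement from the other donors. Classify the $r$ draws defining $P_{d,r}$ by the number $l$ that fall on the donor of interest. This writes $P_{d,r}$ as a combination of the tables $P^*_{d+l,r-l}$ with their arguments permuted. The coefficient for $l=0$ is positive when $r\le2m-2$. Apart from the symmetrisation for $n=1$, induction on $r$ therefore shows that our tables are linearly equivalent to

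$$\{P^*_{i,j}:\ i\le2,\ j\le s,\ i+j\le2n\}. \tag{A2-1}$$

Let $F_i$ be the span of the functions $H_i(x\mid\cdot)$ of the genotype of interest. Let $F'_j$ be the span of the functions $H_j(y\mid\cdot)$ of the other donors' pooled alleles. Both sequences of spaces are increasing, by marginalisation.

Averaging $H_j(y\mid\cdot)$ over independent alleles with distribution $p$ gives the monomial $p_{y_1}\cdots p_{y_j}$. Distinct monomials of equal degree are linearly independent on the simplex. Hence $\dim F'_j=\binom{k+j-1}{j}$ and $\dim(F'_j/F'_{j-1})=h_j$, and the same holds for the $F_i$.

The entries of $P^*_{i,j}$ span the expectations of the functions in $F_i\otimes F'_j$. The index set in (A2-1) is closed downwards, so the total dimension is $\sum h_ih_j$ over that set.

If $n=1$ and $s\ge1$, then $P^*_{1,1}$ enters only through its symmetric part, in $P_{0,2}$ as well as in $P_{1,1}$. Its contribution modulo the lower terms falls from $(k-1)^2$ to $\binom k2$. The loss is $\binom{k-1}{2}$, which gives (4).

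## A2.2 Upper bounds

The tables of order at most $s^*$ determine every table in (3). This is immediate if $s^*=2n$, and follows from the expansion in the $P^*_{i,j}$ if $s^*=2m-2$. So $D_{s^*}$ numbers give the exact LRs.

For $s\ge1$, the tables of order less than $s$ take $D_{s-1}$ numbers. Dropping the other terms changes each $\Lambda_d$ by $O(\theta^s)$ and leaves the denominator at least $w_{0,0}$. The error in (3) is therefore $O(\theta^s)$. For $s=0$, a constant estimate has error $O(1)$.

## A2.3 A lemma

*Let $R=2\mu-d$, and exclude the case $d=n=1$. Every array $f(x,y)$ with $x$ of length $d$ and $y$ of length $R$, symmetric in $x$ and symmetric in $y$, equals $Q_{d,R}$ for some $Q\in V_n$.*

By duality, it suffices to show that such an $f$ vanishes if $\sum fQ_{d,R}=0$ for all $Q\in\mathcal P_n$. Regard $f$ as a multilinear form. Take $Q$ with independent alleles, distributed as $q$ for the donor of interest and as $p$ for the others. Write $p^R$ for $R$ arguments equal to $p$.

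For $d=0$, taking $q=p$ gives $f(p^R)=0$ for all $p$. For $d=2$ we obtain $f(q,q;p^R)=0$ for all $p$ and $q$. In both cases $f=0$ by symmetry.

For $d=1$, the second allele of the donor of interest is drawn with probability $\lambda=R/(2n-1)$, so

$$(1-\lambda)f(q;p^R)+\lambda f(q;q,p^{R-1})=0.$$

Setting $q=p$ gives $f(p;p^R)=0$. Let $g$ be a vector with sum zero. Differentiate the displayed identity in $q$ at $q=p$, and the identity $f(p;p^R)=0$ in $p$, both in direction $g$:

$$f(g;p^R)+\lambda f(p;g,p^{R-1})=0,\qquad f(g;p^R)+Rf(p;g,p^{R-1})=0.$$

Since $n\ge2$, we have $\lambda\ne R$, so $f(g;p^R)=0$. Together with $f(p;p^R)=0$, this gives $f(\cdot\,;p^R)=0$ for all $p$. Hence $f=0$. ∎

## A2.4 Lower bounds

Let $D<D_s$, and suppose that an encoding $\phi$ and its decoder have error at most $\varepsilon$. We show that $\theta^s=O(\varepsilon)$. This proves the lower bound in (b), and the case $s=s^*$ completes (a). The use of antipodal points follows the theory of nonlinear widths [15].

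**Two posteriors with the same encoding.** By A2.1 there is a subspace $W\subset V_m$ of dimension $D_s$, independent of $\theta$, whose elements have total mass zero and are determined by their tables of order at most $s$.

Let $P^0$ be the posterior for the likelihood that equals 2 when the donor of interest has genotype 11, and 1 otherwise. Its entries are bounded away from zero. So there is a fixed $\rho>0$ such that $P^0\pm\delta\in\mathcal P_m$ whenever $\delta\in W$ has Euclidean length $\rho$.

The Borsuk–Ulam theorem states that a continuous map from the sphere in $\mathbb R^{D_s}$ to $\mathbb R^D$, with $D<D_s$, takes equal values at some pair of antipodal points. Hence $\phi(P^0+\delta)=\phi(P^0-\delta)$ for one such $\delta$.

**From ratios to linear forms.** Put $v_d=\Lambda_d(P^0,\cdot)$ and $u_d=\Lambda_d(\delta,\cdot)$. For $d=1,2$, the two LRs $(v_d\pm u_d)/(v_0\pm u_0)$ differ by at most $2\varepsilon$. Clearing denominators gives

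$$u_dv_0-v_du_0=O(\varepsilon)\quad\text{on }\mathcal P_n. \tag{A2-2}$$

If a quadratic form is $O(\varepsilon)$ on a convex set, then so is its symmetric bilinear form, as is seen by evaluating at two points and their midpoint. At the prior $Q=B$, every $v_d$ equals 1 and every $u_d$ equals 0. Polarising (A2-2) between $Q$ and $B$ therefore gives $u_d-u_0=O(\varepsilon)$. Substituting back,

$$u_0\,(v_2-v_0)=O(\varepsilon)\quad\text{on }\mathcal P_n. \tag{A2-3}$$

Let $Q^*$ assign allele 1 to all $2n$ positions. Then

$$\frac{v_2(Q^*)}{v_0(Q^*)}=\frac{2}{1+\tau},$$

where $\tau$ is the probability of two more copies of allele 1 given these $2n$ copies. Since $\tau$ is bounded away from 1, $(v_2-v_0)(Q^*)$ is bounded away from zero.

By (A2-3), $u_0(Q^*)=O(\varepsilon)$. Polarising (A2-3) between $Q$ and $Q^*$ then gives $u_0(Q)=O(\varepsilon)$ for all $Q\in\mathcal P_n$. Thus $u_0$, $u_1$ and $u_2$ are all $O(\varepsilon)$ on $\mathcal P_n$. By splitting into positive and negative parts, they are $O(\varepsilon)$ on any fixed bounded subset of $V_n$.

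**Positivity.** For each $d$, the lemma provides a bounded $Q\in V_n$ with $Q_{d,R}=\delta_{d,R}$. Taking marginals, $Q_{d,r}=\delta_{d,r}$ for all $r\le R$. Therefore

$$\sum_rw_{d,r}\langle\delta_{d,r},\delta_{d,r}\rangle=u_d(Q)=O(\varepsilon). \tag{A2-4}$$

The excluded case $d=n=1$ needs a separate argument. Here $u_2(Q)=\langle\delta_{2,0},Q\rangle$, so every entry of $\delta_{2,0}$, and hence of $\delta_{1,0}$, is $O(\varepsilon)$. Taking $Q=\delta_{1,1}\in V_1$ in $u_1$ gives $w_{1,1}\langle\delta_{1,1},\delta_{1,1}\rangle=O(\varepsilon)$. So the left side of (A2-4) is again $O(\varepsilon)$.

Every term in (A2-4) is non-negative, and $w_{d,r}\ge c\,\theta^s$ for $r\le s$. Summing over $d$,

$$\theta^s\sum_d\sum_{r\le s}\langle\delta_{d,r},\delta_{d,r}\rangle=O(\varepsilon).$$

By the choice of $W$ and $\rho$, the double sum is bounded away from zero. This establishes Theorem 2. ∎

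# A3 Theorem 3

**Range of the LR.** Put $J=2m+2n-2$. Under $\eta_0$, condition on all alleles except those of the second donor of interest. This donor repeats the genotype of the first with probability at least $2/\{(\alpha+J)(\alpha+J+1)\}=1/U$. Restricting the denominator of the LR to this event gives $LR\le U$.

**Part (a).** Fix a small $\gamma>0$. In each table with $1\le j=d+r\le2\mu$, round the entries down to multiples of $\gamma k^{-j}$. The resulting $k^j$ integers sum to at most $k^j/\gamma$, so they can be written in unary using $k^j(1+1/\gamma)$ bits.

We have $B(x,y)\ge(\alpha/k)^j/(\alpha)_j$, and each table of $Q$ sums to one. Each inner product therefore changes by at most $\gamma(\alpha)_j/\alpha^j$. The denominator remains at least $w_{0,0}$ and $LR\le U$, so the error is $O(\gamma)$ uniformly in $k$.

**Part (b).** Put $\nu=2\mu$ and $L=\lfloor(k-1)/\nu\rfloor$. Label $\nu L$ of the alleles by pairs $(j,a)$, with $1\le j\le\nu$ and $a\in\mathbb Z_L$, and call one further allele $*$. For a small fixed $\gamma>0$, define

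$$S=\Big\{q\in\mathbb Z_L^\nu:\ \sum_jq_j\in\{0,\dots,\lfloor\gamma L\rfloor-1\}\Big\}.$$

Then $|S|=\lfloor\gamma L\rfloor L^{\nu-1}=\Omega(k^\nu)$. Let $z(q)$ be the list of genotypes formed from consecutive pairs in $(1,q_1),\dots,(\nu,q_\nu)$, padded with $*$ to the required number of donors.

For each non-empty $A\subseteq S$, construct a sample 1 whose likelihood is 1 on the following lists and 0 elsewhere:

- $z(q')$ for $q'\in A$;
- if $m\ge2$, also $z(q')$ with its first two donors exchanged, for $q'\in S\setminus A$.

Let sample 2 be certainly $z(q)$, with $q\in S$. The numerator and denominator of the LR are then sums over $q'$. A feasible configuration containing $j$ distinct alleles has probability $\Theta(k^{-j})$ under either proposition, with constants depending only on $\theta$, $m$ and $n$. Put $j_0=\nu+\mathbf 1_{\{m\ne n\}}$.

If $q'$ differs from $q$ in $i\ge1$ coordinates, its term is $O(k^{-j_0-i})$. At most $\binom\nu i\gamma L^i$ such $q'$ lie in $S$. All terms with $q'\ne q$ therefore contribute $O(\gamma k^{-j_0})$ in total.

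Suppose that $q\in A$. The denominator term for $q'=q$ is $\Theta(k^{-j_0})$. The two alleles of the donor of interest are distinct, and each occurs exactly once among the $J$ conditioning alleles above. The numerator term is thus $U(1+\alpha/k)^{-2}$ times the denominator term.

Suppose that $q\notin A$. If $m\ge2$, the denominator term for $q'=q$ is still $\Theta(k^{-j_0})$, but the numerator term is zero. If $m=1$, the whole numerator is zero.

In every case,

$$LR=U\,\mathbf 1_{\{q\in A\}}+O(\gamma+1/k).$$

For small $\gamma$ and large $k$, a decoder as in (b) recovers $A$ by running through $q\in S$. The $2^{|S|}-1$ samples must then have distinct encodings, which requires $\Omega(k^\nu)$ bits. ∎

# A4 Theorem 4

**Part (a).** Applied to $C_t$, $O_t\setminus C_t$ and $I_t\setminus C_t$, identity (A1-1) reads

$$B(z_{O_t\cup I_t})=B(z_{O_t})\,B(z_{I_t})\;\mathbb E\left[\frac{\mathbf 1\{z\text{ agrees within the pairs chosen at step }t\}}{B(z_{J_t})}\right].$$

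Multiplying over $t=2,\dots,K$ expresses $B(z)/\prod_tB(z_{I_t})$ as the expectation of the product of these brackets. By Bayes' theorem, the left side of (5) is the sum over $z$ of this ratio times $\prod_tP^t(z_{I_t})$. This gives (5).

**Part (b).** We use the following result of Alimonti and Kann [16]: for some $\delta>0$, it is NP-hard to approximate within a factor $1+\delta$ the minimum size $\tau$ of a vertex cover of a cubic graph.

Take a large cubic graph with $K$ edges. Let the alleles be its vertices together with an extra allele 0, so that $k=2K/3+1$. We may assume that $a=\alpha/k\le1$ and that $\xi=a^K/(\alpha)_{2K}\le1$. For each edge $\{u,v\}$, form a sample with likelihood 1 for genotypes $uu$ and $vv$, likelihood $\xi$ for genotype $00$, and likelihood 0 otherwise. This input has polynomial size.

No vertex lies on every edge, so the numerator of the LR is $\xi^KB(0,0)$.

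In the denominator $Z$, the configurations containing genotype $00$ contribute at most $\xi$ in total. Each of the other $2^K$ configurations assigns every edge to one of its endpoints. If vertex $v$ receives $j_v\le3$ edges, the configuration has probability $\prod_v(a)_{2j_v}/(\alpha)_{2K}$.

The vertices with $j_v>0$ form a cover of size at most $K$, and each satisfies $a\le(a)_{2j_v}\le720a$. Some assignment uses exactly a minimum cover. Since $\tau\le K$,

$$a^\tau\le(\alpha)_{2K}\,Z\le(1440^K+1)\,a^\tau.$$

It follows that

$$\log LR=\log\{\xi^KB(0,0)(\alpha)_{2K}\}+\tau\log(k/\alpha)+O(K),$$

where the first term is known. An approximation to the LR within a factor $K^{cK}$ thus gives $\tau$ to within $(c+o(1))K$. As $\tau\ge K/3$, this is NP-hard for small enough $c$.

Finally, after $j<2K$ draws containing $c_i$ copies of allele $i$, the probability that the next is $i$ equals $(\alpha/k+c_i)/(\alpha+j)$. Its ratio to $1/k$ lies between $\alpha/(\alpha+2K)$ and $k$. Every term in the numerator and denominator of the LR involves at most $2K$ draws. For $k\le K$, setting $\theta=0$ therefore changes the LR by a factor of at most $K^{O(K)}$. ∎
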